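\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,cite}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rR}{\mathrm{R}}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\im}{Im}

\title{Divided barriers in the Nonlinear Schr\"odinger Equation:\\ Sharp transmission laws away from resonance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A barrier that is fully transparent for the nonlinear Schr\"odinger equation is known to split, at any point, into two parts of equal transmission. We remove the assumption of transparency. For any chemical potential and interaction strength, the transmissions of the barrier and of its parts obey a triangle inequality with a correction controlled by a single number $B$, proportional to the interaction energy of the scattering state per unit current. The correction is given in closed form and is best possible. The same argument gives sharp bounds on nonreciprocal transmission and the optimal universal threshold for bistability between linear leads, $B>2\ln(2+\sqrt3)-\sqrt3\approx0.902$.
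\end{abstract}

Two barriers in series can transmit better than either of them alone, and in linear quantum mechanics one knows exactly by how much. Write the transmission probability as $|T|^2=1/\cosh^2\theta$, so that the reflection amplitude has modulus $r=\tanh\theta$. If a potential is cut at a point $x'$ into a left and a right part, then
\begin{equation}
|\theta_\rL-\theta_\rR|\le\theta\le\theta_\rL+\theta_\rR .
\label{linear}
\end{equation}
These are triangle inequalities in the hyperbolic plane \cite{SS,BV}. At unit transmission we have $\theta=0$, and (\ref{linear}) reduces to the observation of Chabanov and Zakhariev \cite{CZ} that the two parts transmit equally well, wherever the cut is made.

Rapedius and Korsch \cite{RK} showed by a time reversal argument that this equality survives for the nonlinear Schr\"odinger equation (NLSE)
\begin{equation}
\psi''=\big(V(x)-\mu+g(x)|\psi|^2\big)\psi ,
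\label{nlse}
\end{equation}
written here in units with $\hbar=2m=1$. Their argument needs exact transparency and gives no information if the barrier reflects even slightly. They also noted that the transmission may depend on the direction of incidence, and that it can become bistable (see also \cite{Paul,RK07,LC}).

Nonlinear transfer maps and matrices \cite{RK09,Most} allow one to compose given barriers, but they require the full intensity-dependent response of each part. General bounds on nonreciprocity are known for devices built from a single nonlinear resonator \cite{SA18}, and cascades of resonators can exceed them \cite{Yang}. A geometry-independent bound exists for weak signals on top of a pump in an absorbing medium \cite{WT}. Thresholds for bistability have been found in specific models (e.g.\ \cite{Peli}), and uniqueness for small data follows from contraction arguments (e.g.\ \cite{MV}). We are not aware of a nonlinear counterpart of (\ref{linear}), or of sharp bounds on these effects for arbitrary potentials.

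In this communication we derive that counterpart. It contains both (\ref{linear}) and the result of \cite{RK} as special cases, and we prove that it cannot be improved. Sharp bounds on nonreciprocity and bistability follow from the same calculation.

\medskip

Let $V$ and $g$ be real, bounded and piecewise continuous, with $V=0$ and $g=g_\infty$ outside an interval $[a,b]$. The constant $g_\infty$ need not vanish. Cutting at $x'\in[a,b]$ means replacing $(V,g)$ by $(0,g_\infty)$ on one side of $x'$. As in \cite{RK} we fix the output,
\begin{equation}
\psi(x)=C\re^{\ri kx}\quad(x\ge b),\qquad k=\sqrt{\mu-g_\infty|C|^2}>0 .
\end{equation}
The current $j=\im(\psi^*\psi')=k|C|^2>0$ is conserved. Hence the density $\rho=|\psi|^2$ has no zeros, and $z=\psi'/\psi$ moves in the upper half plane according to
\begin{equation}
z'=-z^2+V-\mu+g\rho,\qquad \rho=j/\im z .
\label{riccati}
\end{equation}
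The hyperbolic distance in this half plane is
\begin{equation}
d(z_1,z_2)=\artanh\left|\frac{z_2-z_1}{z_2-z_1^*}\right| .
\end{equation}
Decomposing $(\psi,\psi')$ into the waves $\re^{\pm\ri kx}$ at the illuminated edge of a barrier gives
\begin{equation}
r=\left|\frac{z-\ri k}{z+\ri k}\right|,\qquad \theta=d(z,\ri k),\qquad |T|^2=1-r^2 ,
\label{refl}
\end{equation}
with $z$ taken at that edge. For incidence from the right we apply (\ref{refl}) to the complex conjugate wavefunction, which also solves (\ref{nlse}) and carries a positive current. For linear leads, $g_\infty=0$, this is the usual definition. For nonlinear leads it is one of several possible conventions \cite{RK,RK07}, a point to which we return below.

The strength of the nonlinearity in the state $\psi$ is measured by the dimensionless numbers
\begin{equation}
B=\frac1j\int_a^b|g|\,|\psi|^4\,\rd x,\qquad B_\rL=\frac1j\int_a^{x'}|g|\,|\psi|^4\,\rd x .
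\end{equation}
For a plane wave in a weakly nonlinear slab, $B$ is twice the nonlinear phase shift. We also need the function
\begin{equation}
\Lambda(t)=4\artanh u-3u,\qquad u=\left(\frac{2}{2+t^2+t\sqrt{t^2+8}}\right)^{1/2}.
\label{Lambda}
\end{equation}
On $0\le t\le1$ it decreases from $\Lambda(0)=\infty$ to
\begin{equation}
B_{\rm c}=\Lambda(1)=2\ln(2+\sqrt3)-\sqrt3\approx0.902 .
\end{equation}
An inequality $|\Lambda(s)-\Lambda(t)|\le B$ in which one of $s,t$ vanishes is understood to mean that both vanish.

Let $\theta$ and $\theta_\rR$ belong to the whole barrier and to its right part, both illuminated from the left. Let $\theta_\rL$ belong to the left part illuminated from the right, and $\tilde\theta_\rL$ to the left part illuminated from the left. All four are taken at the same $\mu$ and $|C|$, and $r,r_\rR,r_\rL,\tilde r_\rL$ are their hyperbolic tangents. Our main result is the following.

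\begin{quote}\itshape
{\upshape(I)} There are numbers $s,\tilde s\in[0,1)$ such that
\begin{align}
|\theta_\rL-\theta_\rR|&\le\artanh s\le\theta_\rL+\theta_\rR, & |\Lambda(s)-\Lambda(r)|&\le B_\rL,\label{law1}\\
|\tilde\theta_\rL-\theta|&\le\artanh\tilde s\le\tilde\theta_\rL+\theta, & |\Lambda(\tilde s)-\Lambda(r_\rR)|&\le B_\rL .\label{law2}
\end{align}
Conversely, fix $a<x'<b$, $\mu$, $C$ and any constant $g\neq0$ on $[a,b]$. All values that obey the triangle inequalities in (\ref{law1}), with $r,s>0$, are attained by a piecewise smooth potential for which $B_\rL$ is arbitrarily close to $|\Lambda(s)-\Lambda(r)|$. The same is true of (\ref{law2}), with $r_\rR,\tilde s>0$ and $|\Lambda(\tilde s)-\Lambda(r_\rR)|$.
\end{quote}

Since solutions of the NLSE can diverge at finite $x$, each relation is asserted whenever the states occurring in it exist. Given $\psi$, the state defining $\theta_\rL$ certainly exists if $B_\rL<\Lambda(r)-B_{\rm c}$, and the one defining $\tilde\theta_\rL$ if $B_\rL<\Lambda(r_\rR)-B_{\rm c}$.

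For $B_\rL=0$ we have $s=r$ and recover (\ref{linear}). For $r=0$ we have $s=0$, whatever the value of $B_\rL$, and recover the equality $\theta_\rL=\theta_\rR$ of \cite{RK}. Note that only the state $\psi$ of the undivided barrier enters $B_\rL$.

\medskip

To derive (I), we compare two solutions $\psi_1,\psi_2$ of (\ref{nlse}) with positive currents $j$ and $\kappa j$. The ratio $\kappa$ is kept general for later use. Put
\begin{equation}
w=\frac{z_2-z_1}{z_2-z_1^*}=s\,\re^{\ri\beta},\qquad \gamma=\frac{g\rho_1^2}{j},
\end{equation}
so that $\artanh s(x)=d(z_1,z_2)$. From $1-w=2\ri\im z_1/(z_2-z_1^*)$ and $1-|w|^2=4\im z_1\im z_2/|z_2-z_1^*|^2$ we obtain
\begin{equation}
\frac{\rho_2}{\rho_1}=\kappa\,\frac{|1-w|^2}{1-|w|^2}.
\label{ratio}
\end{equation}
(In the linear case this identity reproduces the bound on field asymmetry of \cite{SA17}.) Subtracting the Riccati equations (\ref{riccati}) gives
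\begin{align*}
(z_2-z_1)'&=-(z_2+z_1)(z_2-z_1)+g(\rho_2-\rho_1),\\
(z_2-z_1^*)'&=-(z_2+z_1^*)(z_2-z_1^*)+g(\rho_2-\rho_1).
\end{align*}
Hence $w'=-(z_1-z_1^*)w+g(\rho_2-\rho_1)(1-w)/(z_2-z_1^*)$, that is,
\begin{equation}
w'=-\frac{2\ri j}{\rho_1}\,w+\gamma N(w),\qquad
N(w)=\frac{\ri}{2}(1-w)^2\left[1-\kappa\,\frac{|1-w|^2}{1-|w|^2}\right].
\label{weq}
\end{equation}
The potential has dropped out, and the first term merely rotates $w$. Using $\im[\re^{-\ri\beta}(1-w)^2]=-(1-s^2)\sin\beta$ we find
\begin{equation}
s'=\gamma f_\kappa(s,\beta),\qquad
f_\kappa(s,\beta)=\tfrac12\sin\beta\,\big[1-s^2-\kappa(1-2s\cos\beta+s^2)\big].
\label{seq}
\end{equation}
We eliminate the unknown phase by maximising over it, a device used for the linear equation by Visser \cite{Visser}. As $f_\kappa$ is odd in $\beta$,
\begin{equation}
M_\kappa(s)=\max_\beta f_\kappa(s,\beta)=-\min_\beta f_\kappa(s,\beta) .
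\end{equation}
This function is positive on $[0,1]$, except that $M_1(0)=0$. The function $s(x)$ is Lipschitz and obeys $|s'|\le|\gamma|M_\kappa(s)$ almost everywhere. At zeros of $w$ this follows from $|N(0)|=M_\kappa(0)$. For $\kappa=1$ the point $w=0$ is an equilibrium of (\ref{weq}), so that $s$ vanishes either everywhere or nowhere. Apart from the case $\kappa=1$, $s\equiv0$, integration gives
\begin{equation}
\left|\int_{s(x_1)}^{s(x_2)}\frac{\rd t}{M_\kappa(t)}\right|\le\frac1j\int_{x_1}^{x_2}|g|\,\rho_1^2\,\rd x\qquad(x_1<x_2).
\label{key}
\end{equation}

For equal currents the integral on the left is elementary. Here $f_1=s\sin\beta\,(\cos\beta-s)$, and therefore
\begin{equation}
M_1(t)=t\,h(t),\qquad h(t)=\max_\beta\,\sin\beta\,(t+\cos\beta).
\end{equation}
For any $t>0$ the maximum lies at the root $\beta\in(\pi/4,\pi/2)$ of $t\cos\beta+\cos2\beta=0$. In terms of $u=\cot\beta$,
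\begin{equation}
t=\frac{1-u^2}{u\sqrt{1+u^2}},\qquad h=\frac1{u(1+u^2)},\qquad
\frac{\rd t}{t\,h}=-\frac{1+3u^2}{1-u^2}\,\rd u .
\end{equation}
The first relation is solved by the $u$ of (\ref{Lambda}), and the last one shows that
\begin{equation}
\Lambda(s)=\int_s^\infty\frac{\rd t}{t\,h(t)} .
\label{Lint}
\end{equation}
For $\kappa=1$ the left hand side of (\ref{key}) is thus $|\Lambda(s(x_2))-\Lambda(s(x_1))|$.

Now take $\psi_1=\psi$. Since $\psi$ coincides for $x\ge x'$ with the scattering state of the right part,
\begin{equation}
\theta=d(z_1(a),\ri k),\qquad\theta_\rR=d(z_1(x'),\ri k).
\end{equation}
Following \cite{RK}, let $\psi_2$ be the complex conjugate of the state that passes through the left part from right to left. Then $\kappa=1$, $z_2(a)=\ri k$ and $\theta_\rL=d(z_2(x'),\ri k)$. In particular $s(a)=r$. The triangle with corners $\ri k$, $z_1(x')$, $z_2(x')$ has the sides $\theta_\rR$, $\theta_\rL$ and $\artanh s(x')$. Together with (\ref{key}) on $[a,x']$ this proves (\ref{law1}), with $s=s(x')$.

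Next let $\psi_2$ be the state that passes through the left part from left to right. Then $z_2(x')=\ri k$ and $s(x')=r_\rR$. The triangle with corners $\ri k$, $z_1(a)$, $z_2(a)$ has the sides $\theta$, $\tilde\theta_\rL$ and $\artanh s(a)$. This proves (\ref{law2}), with $\tilde s=s(a)$.

Finally, under the stated conditions for existence, (\ref{key}) keeps $s(x)$ away from $1$. So $z_2$ stays in a compact part of the half plane, and $\psi_2$ extends over all of $[a,x']$.

The number $s(x')$ compares the two wavefunctions themselves and does not depend on the convention (\ref{refl}). Any other transmission coefficient that is a function of $z$ at the cut, such as the fixed source coefficient of \cite{RK}, is therefore controlled by $s$ through its modulus of continuity. At $r=0$ we have $z_1(x')=z_2(x')$, and the equality holds for every such coefficient.

\medskip

The converse part of (I) rests on the fact that (\ref{key}) is the only restriction on a pair of solutions.

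\begin{quote}\itshape
{\upshape(II)} Let $g$ be a nonzero constant on $[x_1,x_2]$, and fix $\mu$ and $j,\kappa>0$. Prescribe at each end a value of $z_1$ in the upper half plane and a value of $w$ in the open unit disc, say $w_0$ at one end and $w_1\ne0$ at the other. If $\kappa=1$, let also $w_0\neq0$. Then there are a smooth potential on $[x_1,x_2]$ and two solutions with these boundary values, for which the two sides of (\ref{key}) differ by an arbitrarily small amount.
\end{quote}

To see this we choose the density rather than the potential, reading Milne's amplitude equation \cite{Milne} backwards. Every smooth positive function $\rho$ is the density $\rho_1$ of a solution with current $j$, for
\begin{equation}
V=\mu-g\rho+\frac{(\sqrt\rho\,)''}{\sqrt\rho}-\frac{j^2}{\rho^2},\qquad z_1=\frac{\rho'}{2\rho}+\frac{\ri j}{\rho}.
\label{inverse}
\end{equation}
Prescribing $z_1$ at the ends amounts to prescribing $\rho$ and $\rho'$ there. Every solution of (\ref{weq}) that stays in the open disc then determines a second solution $\psi_2$. It remains to choose $\rho$ so that (\ref{weq}) carries $w_0$ into $w_1$ at nearly minimal cost $\int|\gamma|\,\rd x$.

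Consider first two ideal moves. A \emph{rotation} $w\to\re^{\ri\varphi}w$ costs nothing. A \emph{kick} is the flow of $\pm N$ for a time $\tau>0$ and costs $\tau$; its sign is fixed by $g$ and by the direction of integration. If $w_0=0$ or $|w_0|=|w_1|$, we begin with a kick of arbitrarily small cost, after which $0<|w|\neq|w_1|$.

By a suitable rotation before each kick we can give $s$ the velocity $+M_\kappa(s)$ or $-M_\kappa(s)$, as we please. The kick then changes $s$ by $\pm\tau M_\kappa(s)+O(\tau^2)$, uniformly on compact subintervals of $(0,1)$. We repeat this until $s$ reaches $|w_1|$, shortening the last kick as necessary, and end with a rotation onto $w_1$. This is Euler's method for $\rd s/\rd\tau=\pm M_\kappa(s)$. For small $\tau$ the total cost is therefore arbitrarily close to the left hand side of (\ref{key}).

Fix such a finite sequence of moves, and regard its end point as a function $F(p)$ of the two parameters $p$ given by the duration of the last kick and the angle of the last rotation. The first changes $|w|$ at a nonzero rate and the second changes only $\arg w$. So $F$ is a diffeomorphism near the chosen value of $p$.

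Both moves are limits of constant densities. For a large integer $n$ we realise a kick by
\[
\rho=(n\tau j/|g|)^{1/2}
\]
on an interval of length $1/n$. Its cost is exactly $\tau$, and the first term of (\ref{weq}) contributes only $O(n^{-3/2})$. The rest of $[x_1,x_2]$ is divided equally among the rotations. On such an interval, of length $\ell$, we take
\[
\rho=2j\ell/(2\pi n\mp\varphi),
\]
with the sign set by the direction of integration. The first term of (\ref{weq}) then rotates $w$ by $\varphi$ modulo $2\pi$. The cost is $O(n^{-2})$, and so is the effect of the second term, as one sees in the rotating frame. Hence the end point tends to $F(p)$, locally uniformly in $p$, and the cost tends to that of the ideal moves.

With $n$ fixed, we modify $\rho$ in thin layers at its jumps and at $x_1,x_2$, using a partition of unity independent of $p$. This makes it smooth and gives it the prescribed values of $\rho$ and $\rho'$ at both ends. As the layers shrink, $\rho$ stays between fixed positive bounds and the coefficients of (\ref{weq}) converge in $L^1$. The end point and the cost thus change arbitrarily little, again locally uniformly in $p$. The resulting end point map is continuous and uniformly close to $F$ on a small disc of parameters. By Brouwer's fixed point theorem it takes the value $w_1$ exactly, which proves (II).

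Given now admissible values in (\ref{law1}), put $z_2(a)=\ri k$ and choose $z_1(a)$ at distance $\theta$ from it. Choose a triangle $\ri k$, $z_1(x')$, $z_2(x')$ with the sides $\theta_\rR$, $\theta_\rL$ and $\artanh s$, and apply (II) on $[a,x']$ with $\kappa=1$. On $[x',b]$ use (\ref{inverse}) with any smooth positive density that joins $z_1(x')$ to $z_1(b)=\ri k$. For (\ref{law2}), put $z_2(x')=\ri k$, choose $z_1(x')$ at distance $\theta_\rR$ from it, and place the triangle at $a$ instead. This completes the proof of (I).

\medskip

We turn to some consequences. The first is a simple estimate for the violation of the equality of \cite{RK}. From (\ref{law1}) we have $|r_\rL-r_\rR|\le s(1-r_\rL r_\rR)$, and moreover $r_\rL+r_\rR\le1+r_\rL r_\rR$. Using also $h(t)\le h(1)=3\sqrt3/4$ in (\ref{Lint}), we obtain
\begin{equation}
\big|\,|T_\rL|^2-|T_\rR|^2\,\big|\le s\le r\exp\big(\tfrac{3\sqrt3}{4}B_\rL\big).
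\end{equation}
Close to a resonance $\Lambda(t)=\ln(8/t^2)-3+O(t)$, so that the largest possible $s$ behaves as $r\,\re^{B_\rL/2}$ for $r\to0$. The equality is thus stable. By the converse in (I), however, it can be lost completely once $B_\rL$ exceeds $\Lambda(r)-B_{\rm c}$, which grows only like $\ln(1/r^2)$.

Secondly, the choice $x'=b$ in (\ref{law1}) gives $\theta_\rR=0$ and $s=r_\rL$. For the two directions of incidence on any barrier, at equal output, this means
\begin{equation}
|\Lambda(r_\leftarrow)-\Lambda(r_\rightarrow)|\le B .
\label{recip}
\end{equation}
By symmetry $B$ may be evaluated in either state, and by (II) the bound is sharp. This answers the question of left-right symmetry raised in \cite{RK}. The same applies to the parts of a transparent barrier. If both are illuminated from the left, (\ref{law2}) with $\theta=0$ gives the sharp relation
\begin{equation}
|\Lambda(\tilde r_\rL)-\Lambda(r_\rR)|\le B_\rL
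\end{equation}
in place of an equality. The exact equality requires illumination from the cut. This is the case treated in the proof of \cite{RK}, although the sentence summarising that proof names the two opposite directions.

Thirdly, we can compare states with the same \emph{input}, which is the situation of most experiments. Here we assume linear leads, so that $k$ does not depend on the current and the incident current is $j\cosh^2\theta$.

\begin{quote}\itshape
{\upshape(III)} Let $g_\infty=0$, and let two different states have the same $\mu$ and the same incident current.

{\upshape(a)} If they are incident from the same side and differ by more than a constant phase, the one with the larger output has
\begin{equation}
B>B_{\rm c}=2\ln(2+\sqrt3)-\sqrt3 .
\label{bistab}
\end{equation}
For no constant $g\ne0$ on $[a,b]$ can $B_{\rm c}$ be replaced by a larger number.

{\upshape(b)} If they are incident from opposite sides and $\kappa=|T_\leftarrow|^2/|T_\rightarrow|^2\neq1$, then
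\begin{equation}
\left|\int_{r_\rightarrow}^{r_\leftarrow}\frac{\rd t}{M_\kappa(t)}\right|\le B_\rightarrow ,
\label{diode}
\end{equation}
where $B_\rightarrow$ belongs to the state incident from the left. This bound is sharp, and it implies
\begin{equation}
|T_\leftarrow|\ge(1-r_\rightarrow)\,\re^{-B_\rightarrow/2}.
\label{diode2}
\end{equation}
\end{quote}

For the proof, label the states $1$ and $2$, and suppose that $\kappa=\re^{-2L}<1$. Equal input means $\cosh\theta_2=\re^{L}\cosh\theta_1$. Since the derivative of $\ln\cosh\theta$ is less than one,
\begin{equation}
\theta_2-\theta_1>L .
\label{gap}
\end{equation}
With $t=\tanh\vartheta$ and $c=\cos\beta$, the function in (\ref{seq}) becomes
\begin{equation}
\frac{f_\kappa(t,\beta)}{1-t^2}=\frac{\sin\beta}{2}\,G,\qquad
G=\frac{1+c}{2}\big[1-\re^{-2(L+\vartheta)}\big]+\frac{1-c}{2}\big[1-\re^{-2(L-\vartheta)}\big].
\label{G}
\end{equation}
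For $0\le\vartheta\le L$, the inequality $0\le1-\re^{-y}\le\min(1,y)$, valid for $y\ge0$, gives
\begin{equation}
0\le G\le\min\{1,\;2(L+c\vartheta)\}.
\label{Gbound}
\end{equation}

In case (a) the outputs differ, because the output determines a state up to its phase, and we let state 1 have the larger one. For incidence from the left, $z_1(b)=z_2(b)=\ri k$ and so $s(b)=0$. The triangle inequality and (\ref{gap}) give $\artanh s(a)\ge\theta_2-\theta_1>L$. By (\ref{Gbound}) we have $M_\kappa(t)/(1-t^2)\le\vartheta\,h(L/\vartheta)$ for $0<\vartheta\le L$. Therefore (\ref{key}) and (\ref{Lint}) yield
\begin{equation}
B>\int_0^{\tanh L}\frac{\rd t}{M_\kappa(t)}\ge\int_0^L\frac{\rd\vartheta}{\vartheta\,h(L/\vartheta)}=\Lambda(1).
\label{chain}
\end{equation}

To show that the constant is optimal, note that $G/2L\to1+c\vartheta/L$ as $L\to0$, uniformly in $c$ and in $\vartheta/L\in[0,1]$. The first integral in (\ref{chain}) thus tends to $\Lambda(1)$. For fixed $L$, moreover, $\theta_2-\theta_1\to L$ as $\theta_1\to\infty$. We take $L$ small and then $\theta_1$ large, and apply (II) with the boundary values
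\[
z_1(b)=z_2(b)=\ri k,\qquad z_1(a)=\ri k\,\re^{2\theta_1},\qquad z_2(a)=\ri k\,\re^{2\theta_2},
\]
for which $s(a)=\tanh(\theta_2-\theta_1)$. This produces two states with exactly the same input and with $B$ arbitrarily close to $B_{\rm c}$.

In case (b), let $\psi_1$ be the state incident from the left and $\psi_2$ the conjugate of the other one. Then $s(a)=r_\rightarrow$ and $s(b)=r_\leftarrow$. So (\ref{diode}) is just (\ref{key}), for any $\kappa\neq1$, and it is sharp by (II). For $\kappa<1$, the bound $G\le1$ and $\theta_2>L$ give $B_\rightarrow\ge2(L-\theta_1)$, which is trivially true if $\theta_1\ge L$. Inserting $|T_\leftarrow|=\re^{-L}|T_\rightarrow|$ and $|T_\rightarrow|\re^{-\theta_1}=1-r_\rightarrow$ we arrive at (\ref{diode2}). For $\kappa>1$ this inequality is obvious, since $|T_\rightarrow|\ge1-r_\rightarrow$.

\medskip

Two examples can be worked out by hand. Both have linear leads and use point scatterers, understood as limits of narrow rectangular ones. Such a scatterer makes $z$ jump by its total strength. In the first example $\mu=k=j=1$ and
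\begin{equation}
V=\delta(x)-2\eta\,\delta(x-\tfrac\pi2)-\delta(x-\pi),\qquad g=\eta\,\delta(x-\tfrac\pi2).
\end{equation}
Free propagation over the distance $\pi/2$ maps $z$ to $-1/z$. Starting from $z=\ri$ on the left, we find $1+\ri$ behind the first scatterer and $(\ri-1)/2$ at the second. There $\rho=2$, so that its total strength vanishes. We then find $1+\ri$ in front of the third scatterer and $\ri$ behind it. The barrier is therefore transparent for every $\eta$.

We cut it between $\pi/2$ and $\pi$. The right part is a single linear scatterer, and $|T_\rR|^2=|T_\rL|^2=4/5$. If the left part is illuminated from the left, however, we have $\rho=1$ at $x=\pi/2$. This gives $z=-1-1/(\ri+\eta)$ in front of the barrier, and
\begin{equation}
|\tilde T_\rL|^2=\frac{4}{5+2\eta+2\eta^2}.
\end{equation}
For $\eta=1$ this is $4/9$ instead of $4/5$. The direction of illumination thus matters even at unit transmission.

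The second example is a single point nonlinearity $g=\eta\,\delta(x-x_0)$ inside an arbitrary linear structure. Let $\xi_++\ri y_+$ and $\xi_-+\ri y_-$ be the values at $x_0$ of the solutions of the linear Riccati equation that equal $\ri k$ at $b$ and at $a$, respectively. Linear propagation preserves $d$, so the incident current is
\begin{equation}
j\cosh^2\theta=j\,\frac{X^2+Y^2}{4y_+y_-},\qquad X=\xi_+-\xi_--\frac{\eta j}{y_+},\qquad Y=y_++y_- .
\end{equation}
At a turning point of this curve $X^2+Y^2=2X\eta j/y_+$, and hence
\[
B=|\eta|j/y_+^2\ge Y/y_+>1 .
\]
Since $B$ is proportional to $j$, bistability with one thin nonlinear layer always requires $B>1$. According to (III), a distributed nonlinearity can lower this threshold to $B_{\rm c}\approx0.902$, and no potential can lower it further.

\medskip

To summarise, the equal transmission of the two parts of a transparent barrier is the limiting case of a law that holds at every chemical potential. The law is a triangle inequality in which one side may be stretched or shortened by an amount fixed by the interaction energy per unit current, and the converse shows that nothing more can be deduced from these data. The same function $\Lambda$ determines the largest possible nonreciprocity and the earliest possible onset of bistability. These results concern stationary states of the cubic equation and barriers of finite range. They say nothing about dynamical stability, and the nearly optimal potentials constructed here are large and rapidly varying. How closely the bounds can be approached with potentials of limited height remains open.

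\begin{thebibliography}{99}
\bibitem{SS} S\'anchez-Soto L L, Cari\~nena J F, Barriuso A G and Monz\'on J J 2005 \emph{Eur. J. Phys.} \textbf{26} 469
\bibitem{BV} Boonserm P and Visser M 2011 Compound transfer matrices: Constructive and destructive interference, arXiv:1101.4014
\bibitem{CZ} Chabanov V M and Zakhariev B N 2006, as cited and rederived in \cite{RK}
\bibitem{RK} Rapedius K and Korsch H J 2008 Barrier transmission for the Nonlinear Schr\"odinger Equation: Surprises of nonlinear transport, arXiv:0805.2078
\bibitem{Paul} Paul T, Richter K and Schlagheck P 2005 \emph{Phys. Rev. Lett.} \textbf{94} 020404
\bibitem{RK07} Rapedius K and Korsch H J 2007 Barrier transmission for the one-dimensional nonlinear Schr\"odinger equation: resonances and transmission profiles, arXiv:0706.2826
\bibitem{LC} Lepri S and Casati G 2011 \emph{Phys. Rev. Lett.} \textbf{106} 164101
\bibitem{RK09} Rapedius K and Korsch H J 2009 Multi-barrier resonant tunneling for the one-dimensional nonlinear Schr\"odinger Equation, arXiv:0908.4475
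\bibitem{Most} Mostafazadeh A 2018 Nonlinear scattering and its transfer matrix formulation in one dimension, arXiv:1806.02610
\bibitem{SA18} Sounas D L and Al\`u A 2018 \emph{Phys. Rev. B} \textbf{97} 115431
\bibitem{Yang} Yang K Y \emph{et al} 2019 Inverse-designed photonic circuits for fully passive, bias-free Kerr-based nonreciprocal transmission and routing, arXiv:1905.04818
\bibitem{WT} White A D and Trivedi R 2024 Rigorous bound on the violation of dynamic reciprocity induced by four-wave mixing, arXiv:2408.12768
\bibitem{Peli} Pelinovsky D E, Brzozowski L and Sargent E H 2000 \emph{Phys. Rev. E} \textbf{62} R4536
\bibitem{MV} Maier R and Verf\"urth B 2020 Multiscale scattering in nonlinear Kerr-type media, arXiv:2011.09168
\bibitem{SA17} Sounas D L and Al\`u A 2017 \emph{Phys. Rev. Lett.} \textbf{118} 154302
\bibitem{Visser} Visser M 1999 \emph{Phys. Rev. A} \textbf{59} 427
\bibitem{Milne} Milne W E 1930 \emph{Phys. Rev.} \textbf{35} 863
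\end{thebibliography}

\end{document}
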